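\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\ellnew}{{\ell\text{-}\mathrm{new}}}
\newcommand{\ellold}{{\ell\text{-}\mathrm{old}}}
\newcommand{\ordy}{{\mathrm{ord}}}
\newcommand{\nil}{{\mathrm{nil}}}
\newcommand{\Tr}{\operatorname{Tr}_\ell}
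\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\eend}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\frob}{Frob}

\begin{document}
\parskip=7pt
\parindent=0pt

\title[Hecke operators mod $p$ are almost always surjective]{Hecke operators mod $p$ are almost always surjective\\
{\scriptsize with applications to newforms and to Monsky's filtration}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix any prime $p$ and any level $N$ prime to $p$. We show that, for all primes $\ell$ outside a set whose reciprocals have finite sum, every nonzero polynomial in $T_\ell$ acts surjectively on the mod-$p$ modular forms of level $N$ killed by $U_p$. So does every nonzero linear combination of these $T_\ell$. They are therefore transcendental, and linearly independent, on every irreducible component of the mod-$p$ Hecke algebra. No assumption is made on the residual Galois representation or on the structure of the Hecke algebra. For these $\ell$, this removes the hypotheses from the theorems of Deo and Medvedovsky on Monsky's filtration, and shows that $\ell$-old and $\ell$-new forms span the cuspforms up to bounded codimension. An example shows that the codimension can be positive, which answers a question of theirs.
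\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

Let $p$ be a prime, $N$ a level prime to $p$, and $\FF$ a finite field of characteristic $p$. Write $K(N)$ for the space of modular forms over $\FF$, of level $\Gamma_0(N)$ and all weights, that are killed by $U_p$. In \cite{DM}, Deo and Medvedovsky define $\ell$-new forms of level $N\ell$ in characteristic $p$, and use them to explain a filtration found by Monsky \cite{Mo3, Mo5}. Their explanation assumes that certain polynomials in $T_\ell$ act surjectively on $K(N)$. This note has three aims:
\begin{enumerate}
\item Prove that assumption for every $p$, every $N$, and almost all $\ell$, as part of a general surjectivity theorem. This addresses \cite[Question 2]{DM}.
\item Deduce, for those $\ell$, unconditional descriptions of Monsky's filtration and of its analogue for general $\ell$.
\item Show that the $\ell$-old and $\ell$-new forms need not span all cuspforms, answering \cite[Question~1]{DM}, and bound the failure for almost all $\ell$.
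\end{enumerate}
Throughout, a statement holds for \emph{almost all} primes if $\sum 1/\ell$ over the exceptions is finite. In particular the exceptions have Dirichlet density zero.

\subsection{Surjectivity of Hecke operators}
The space $K(N)$ is a finite direct sum of generalized eigenspaces $K(N)_t$, each with a complete local Hecke algebra $A(N)_t$. The structure of $A(N)_t$ is known in favorable cases. It is $\FF\lb x,y\rb$ for $p = 2$ and $N = 1$ by Nicolas and Serre \cite{NS}, and under unobstructedness hypotheses by Bella\"iche and Khare \cite{BK} and Deo \cite{Deo}; see also \cite{Med}. For $p = 2$ and $N = 3, 5$ it is determined in \cite{DM2}. There are also recent results on the dimension of related Hecke algebras, in characteristic $p$ \cite{Tru} and in characteristic zero \cite{Zha}.

Much less is known about the individual operators $T_\ell$. The closest earlier result is \cite[Lemma 8.5]{DM}: if $A(1)_t \cong \FF\lb x,y\rb$, then every nonzero element of $A(1)_t$ is surjective on $K(1)_t$. Deo and Medvedovsky ask what survives when $A(N)_t$ is not a power series ring. One cannot hope for all nonzero elements, since $A(3)_t$ has nilpotents for $p = 2$ \cite{DM2}. We show that surjectivity can be guaranteed by looking only at the largest index occurring in an operator.

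Call a set of positive integers \emph{thick} if it contains all divisors of its elements and has positive logarithmic density. A thick set contains almost all primes. Among the integers with no prime factor up to $z$, it contains a proportion tending to $1$ as $z \to \infty$ (Lemma \ref{thick}).

\begin{thmA}[see Section \ref{mainsec}]\label{thmA}
There is a thick set $\Sigma = \Sigma(N, \FF)$ of integers prime to $p$ such that the following operators are surjective on $K(N)$:
\begin{enumerate}
\item\label{Alin} $T_n + \sum_{m < n,\ p \nmid m} c_m T_m$, for every $n \in \Sigma$ and all $c_m \in \FF$;
\item\label{Apoly} $P(T_\ell)$, for every prime $\ell \in \Sigma$ not dividing $N$ and every nonzero $P \in \FF[X]$.
\end{enumerate}
\end{thmA}

The theorem includes $p = 2$ and $3$, Eisenstein components, and obstructed components. It implies that almost all $T_\ell$ are transcendental and linearly independent over $\FF$ on \emph{every} irreducible component of the Hecke algebra (Corollary \ref{components}). For $\mathrm{GL}_1$, the analogous statement is the linear independence of the series $(1+X)^a$ in $\FF_p \lb X \rb$, which underlies Sinnott's proof \cite{Sin} of the Ferrero-Washington theorem.

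The proof compares orders of vanishing in two places on the modular curve. If $T$ is not surjective, then it kills the image of one of finitely many nonzero operators $\tau$. Vanishing at the \emph{supersingular points} shows that the image of $\tau$ grows linearly with the weight. By the Sturm bound, the orders of vanishing of its elements at the \emph{cusp} then have positive density. These orders are closed under taking divisors, and the largest index in $T$ cannot be one of them.

\subsection{Hecke-stable filtrations}
For a prime $\ell \nmid Np$, let $\Tr$ be the trace from level $N\ell$ to level $N$, and let $W_\ell$ be the renormalized Atkin-Lehner operator of \cite{DM}. A form is \emph{$\ell$-new} if it is killed by both $\Tr$ and $\Tr W_\ell$. We write $A(N\ell)_t^{\ellnew}$ for the Hecke algebra on $K(N\ell)_t^{\ellnew}$.

\begin{thmA}[see Section \ref{filsec}]\label{thmB}
For almost all primes $\ell$, the following hold for every eigensystem $t$ of level $N$.
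\begin{enumerate}
\item\label{Bspan} $K(N\ell)_t = K(N\ell)_t^{\ellold} + K(N\ell)_t^{\ellnew}$.
\item\label{Bstd} The graded pieces of the filtration $0 \subset K(N\ell)_t^{\ellnew} \subset (\ker \Tr)_t \subset K(N\ell)_t$ are $K(N\ell)_t^{\ellnew}$ and two copies of $K(N)_t$.
\item\label{Bmon} If $\ell \equiv -1 \bmod p$, then the Hecke algebras on the graded pieces of Monsky's filtration $0 \subset K(N)_t \subset (\ker \Tr)_t \subset K(N\ell)_t$ are $A(N)_t$, $A(N\ell)_t^{\ellnew}$ and $A(N)_t$.
\end{enumerate}
\end{thmA}

The interesting primes here are those satisfying the level-raising condition for $t$. They have positive density, so the theorem covers all but a density-zero subset of them.

\subsection{The span of oldforms and newforms}
On the full space of cuspforms $S(N\ell)$ there is an obstruction to spanning. For almost all $\ell$, it comes entirely from the \emph{ordinary} part $S(N)^{\ordy}$, the finite-dimensional summand on which $U_p$ is invertible.

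\begin{thmA}[see Theorem \ref{span} and Proposition \ref{counter}]\label{thmC}
For almost all primes $\ell$, the codimension of $S(N\ell)_t^{\ellold} + S(N\ell)_t^{\ellnew}$ in $S(N\ell)_t$ is at most $2 \dim S(N)_t^{\ordy}$. In particular it is zero if $t$ is not ordinary. For $(N, \ell, p) = (5, 3, 7)$ there is a $t$ for which it is positive.
\end{thmA}

{\bf What we do not prove:} We know of no prime $\ell \nmid Np$ for which Theorem \ref{thmA}\eqref{Apoly} fails. But we do not show that the set of such primes is empty, or even finite, and our argument does not decide whether a given prime belongs to it.

{\bf Wayfinding:} Section \ref{notationsec} fixes notation and restates surjectivity in terms of zero divisors. Section \ref{growthsec} treats the supersingular points and Section \ref{cuspsec} the cusp. Section \ref{mainsec} combines the two to prove Theorem \ref{thmA}. The applications to level $N\ell$ are in Section \ref{newsec}.

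\section{Notation and setup}\label{notationsec}

\subsection{Modular forms mod $p$}
Our conventions are those of \cite[Sections 2 and 7.1]{DM}, where the facts in this subsection may be found. For even $k \geq 2$, let $M_k(N) \subset \FF \lb q \rb$ be the $\FF$-span of the reductions of the forms of weight $k$ on $\Gamma_0(N)$ with integral $q$-expansion, and let $M(N) := \sum_k M_k(N)$. Define $S_k(N)$ and $S(N)$ in the same way from cuspforms. Then $K(N)$ is the kernel of $U_p$ on $M(N)$.

Let $H$ be the level-one Eisenstein series with constant term $1$ and weight $h$, where $h = p-1$ if $p \geq 5$ and $h = 4$ if $p \leq 3$. Its reduction is a power of the Hasse invariant and has $q$-expansion $1$. Therefore $M_k(N) \subset M_{k+h}(N)$.

For $n$ prime to $p$ we have the Hecke operator $T_n$ on $M(N)$. To keep the notation uniform, we write $T_r$ for $U_r$ when the prime $r$ divides $N$. Thus $a_1(T_n f) = a_n(f)$. For a prime $\ell \neq p$ and $f \in M_k(N)$,
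\begin{equation}\label{qexp}
a_n(T_\ell f) = a_{\ell n}(f) + \varepsilon(\ell)\, \ell^{k-1} a_{n/\ell}(f),
\end{equation}
where $\varepsilon(\ell)$ is $0$ if $\ell \mid N$ and $1$ otherwise.

The $T_n$ with $(n, Np) = 1$ have finitely many systems of eigenvalues $t$ on $M(N)$. Surjectivity is insensitive to extension of scalars, so we enlarge $\FF$ to contain all of them. Then $M(N) = \bigoplus_t M(N)_t$, and likewise for $S(N)$ and $K(N)$. Each $t$ determines the weight modulo $p-1$. Hence any finite subset of $M(N)_t$ lies in a single $M_k(N)$, and the constant $\ell^{k-1}$ in \eqref{qexp} depends only on $t$ and $\ell$.

\subsection{Hecke algebras and duality}
Give $\eend_\FF K(N)_t$ the topology of pointwise convergence. Let $A(N)_t$ be the closed subalgebra generated by the $T_n$ with $(n, Np) = 1$. It is a complete local noetherian ring (\cite[Section 7.1]{DM}, \cite{Deo}), and we set $A(N) := \prod_t A(N)_t$. We also need the closed subalgebra $R(N)_t$ generated by all $T_n$ with $p \nmid n$, called \emph{partially full} in \cite{DM}. The next two lemmas are essentially known; compare \cite{BK, Deo}.

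\begin{lemma}\label{duality}
An element of $R(N)_t$ is surjective on $K(N)_t$ if and only if it is not a zero divisor in $R(N)_t$.
\end{lemma}

\begin{proof}
Let $V = K(N)_t \cap M_k(N)$, and let $R_V$ be the image of $R(N)_t$ in $\eend_\FF V$. Pair $R_V$ with $V$ by $(T, f) \mapsto a_1(Tf)$. A form in $K(N)$ is determined by its coefficients $a_n(f) = a_1(T_n f)$ with $p \nmid n$, so no nonzero $f$ pairs trivially with $R_V$. If $T$ pairs trivially with $V$, then $a_n(Tf) = a_1(T T_n f) = 0$ for all $f \in V$ and $p \nmid n$, so that $T = 0$. Thus the pairing is perfect.

In the limit over $k$ we get an isomorphism of $R(N)_t$-modules $R(N)_t \cong \Hom_\FF(K(N)_t, \FF)$. Finally, a linear map is surjective exactly when its transpose is injective.
\end{proof}

\begin{lemma}\label{noetherian}
The ring $R(N)_t$ is noetherian.
\end{lemma}

\begin{proof}
It suffices to show that $T_r$ is integral over $A(N)_t$ for each prime $r \mid N$. For then these operators generate a finite $A(N)_t$-algebra, which is compact and dense in $R(N)_t$, and so equal to it.

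Let $\sigma$ be a lift of Frobenius to a decomposition group at $r$ in the Galois group $G_{\QQ, Np}$. By Chebotarev's theorem there are primes $\ell_i \nmid Np$ with Frobenius elements converging to $\sigma$. On $M_k(\Gamma_0(N), \bar\QQ_p)$ the $T_{\ell_i}$ are simultaneously diagonalizable. They converge to the operator $a$ that acts on each eigenform $g$ by $\operatorname{tr} \rho_g(\sigma)$, where $\rho_g$ is the $p$-adic representation attached to $g$. Modulo $p$, the sequence $T_{\ell_i}$ is therefore eventually constant in each weight, and $a$ defines an element of $A(N)_t$.

Let $r^e$ exactly divide $N$. We claim that in characteristic zero
\begin{equation}\label{integral}
T_r^e\,(T_r^2 - aT_r + r^{k-1}) = 0.
\end{equation}
The forms of weight $k$ are linear combinations of series $g(q^d)$, where $g$ is a newform or a primitive Eisenstein series of some level $M$, and $dM \mid N$. (For $k = 2$ we allow the formal series $g = E_2$.) On the span of the $g(q^d)$, the operator $T_r$ is killed by $X^e P_g(X)$, where
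$$P_g(X) = \begin{cases} X^2 - a_r(g) X + r^{k-1} & \text{if } r \nmid M,\\ X - a_r(g) & \text{if } r \text{ exactly divides } M,\\ 1 & \text{if } r^2 \mid M. \end{cases}$$
In each case $P_g$ divides the characteristic polynomial of $\rho_g(\sigma)$. The middle case occurs only for cuspforms, and there this is local-global compatibility \cite{Car}. So \eqref{integral} holds, and its reduction modulo $p$ is the required monic equation.
\end{proof}

\section{The image of a nonzero Hecke operator}\label{growthsec}

The goal of this section is to show that no nonzero element of the Hecke algebra has a small image.

\begin{prop}\label{growth}
Let $\tau \in R(N)_t$ be nonzero. There are positive integers $k_0$ and $w$ such that
$$\dim \big(\tau K(N)_t \cap M_{k_0 + mw}(N)\big) \geq m + 1 \qquad \text{for all } m \geq 0.$$
\end{prop}

It is classical that the Hecke modules obtained by restricting forms to the supersingular points are periodic in the weight, with period $p^2 - 1$; see Jochnowitz \cite{Joc} and Serre \cite{Se2}. We use Serre's explanation of this fact, and raise it to a power of $p$ to obtain periodicity on thickenings of those points.

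\subsection{Vanishing at the supersingular points}
By the $q$-expansion principle, each $f \in M_k(N)$ comes from a unique Katz modular form of weight $k$ \cite{Ka1}. We may therefore evaluate $f$ on triples $(E, C, \omega)$ over an $\FF$-algebra. Here $E$ is an elliptic curve, $C$ is a cyclic subgroup of order $N$, and $\omega$ is a basis of the invariant differentials.

For each supersingular pair $(E_0, C_0)$ over $\bar\FF$, let $(E, C)$ be its universal deformation in characteristic $p$. It is defined over $\bar\FF \lb u \rb$. Choose any $\omega$, and set
$$v_k(f) := \min_{(E_0, C_0)} \ord_u f(E, C, \omega).$$
This does not depend on $\omega$, but it does depend on the weight $k$ in which we view $f$. The forms with $v_k \geq Q$ make up a subspace of $M_k(N)$, for any $Q$. Moreover:
\begin{enumerate}
\item[(a)] $v_k(f) < \infty$ if $f \neq 0$, as the moduli stack of pairs $(E, C)$ over $\bar\FF$ is smooth and connected;
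\item[(b)] $v_{k+12}(\Delta f) = v_k(f)$, as the discriminant $\Delta$ takes unit values;
\item[(c)] $v_{k+h}(f) \geq v_k(f) + 1$, as $f$ is represented in weight $k + h$ by $Hf$, and $H$ vanishes on supersingular curves.
\end{enumerate}

\subsection{Powers of $\Delta$ nearly commute with Hecke operators}

\begin{lemma}\label{commute}
Let $Q$ be a power of $p$, and let $j \geq 0$ be a multiple of $(p^2 - 1)Q$. Let $T$ be a polynomial over $\FF$ in the operators $T_\ell$, for primes $\ell \neq p$. Then for all $k$ and all $f \in M_k(N)$,
$$v_k(Tf) \geq v_k(f) \qquad \text{and} \qquad v_{k + 12j}\big(T(\Delta^j f) - \Delta^j\, Tf\big) \geq Q.$$
\end{lemma}

\begin{proof}
The operators with both properties form a vector space containing the scalars. It is closed under composition, because
$$TT'(\Delta^j f) - \Delta^j\, TT'f = T\big(T'(\Delta^j f) - \Delta^j\, T'f\big) + \big(T(\Delta^j\, T'f) - \Delta^j\, TT'f\big).$$
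So we may take $T = T_\ell$.

Let $(E, C, \omega)$ over $\bar\FF \lb u \rb$ be as above. The group scheme $E[\ell]$ is \'etale, hence constant, and
\begin{equation}\label{geomhecke}
(T_\ell f)(E, C, \omega) = \frac{1}{\ell} \sum_D f(E/D, C_D, \omega_D).
\end{equation}
Here $D$ runs over the subgroups of order $\ell$ with $D \cap C = 0$, the subgroup $C_D$ is the image of $C$, and $\omega_D$ is the differential on $E/D$ that pulls back to $\omega$. (On the Tate curve, \eqref{geomhecke} gives \eqref{qexp}.) Each $(E/D, C_D)$ deforms a supersingular pair, so it is obtained from a universal deformation through a local homomorphism. Hence every term of \eqref{geomhecke} has order at least $v_k(f)$. This proves the first inequality.

For the second, consider the unit
$$\delta_D := \Delta(E/D, \omega_D) / \Delta(E, \omega) \in \bar\FF \lb u \rb^\times,$$
which does not depend on $\omega$. The supersingular curve $E_0$ has a model over $\FF_{p^2}$ whose Frobenius endomorphism is multiplication by $-p$ \cite{Se2}. In this model every subgroup of order $\ell$ is defined over $\FF_{p^2}$. Computing with a differential defined over $\FF_{p^2}$, we find that the constant term of $\delta_D$ lies in $\FF_{p^2}^\times$. So $\delta_D^{p^2 - 1} \equiv 1 \bmod u$. As we are in characteristic $p$, it follows that $\delta_D^j \equiv 1 \bmod u^Q$. By \eqref{geomhecke}, the value of $T_\ell(\Delta^j f) - \Delta^j\, T_\ell f$ on $(E, C, \omega)$ is
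$$\frac{1}{\ell}\, \Delta(E, \omega)^j \sum_D (\delta_D^j - 1)\, f(E/D, C_D, \omega_D),$$
and this is divisible by $u^Q$.
\end{proof}

\subsection{Linear growth}

\begin{proof}[Proof of Proposition \ref{growth}]
Choose $f \in K(N)_t$ with $\tau f \neq 0$, and a weight $k_0$ with $f \in M_{k_0}(N)$. By (a), there is a power $Q \geq p$ of $p$ with $Q > v_{k_0}(\tau f)$. Let
$$G := \Delta^{(p^2 - 1)Q}, \qquad w := 12(p^2 - 1)Q, \qquad k_i := k_0 + iw.$$
Note that $w$ is a multiple of $hQ$, so that the spaces $M_{k_i}(N)$ increase with $i$. Since $G$ is a power series in $q^p$, all the forms $G^i f$ lie in $K(N)$.

Extend $\tau$ by zero on the other generalized eigenspaces of $K(N)$, and set
$$g_i := \tau(G^i f) \in \tau K(N)_t \cap M_{k_i}(N).$$
We show that $g_i$ is not in the span of $g_0, \ldots, g_{i-1}$, which will prove the proposition.

On the finite-dimensional space $K(N) \cap M_{k_i}(N)$, the projection onto the $t$-component is a polynomial in the $T_\ell$. Hence $\tau$ agrees there with such a polynomial $T$. This space contains both $f$ and $G^i f$, so Lemma \ref{commute} gives $v_{k_i}(g_i - G^i\, \tau f) \geq Q$. By (b), we have $v_{k_i}(G^i\, \tau f) = v_{k_0}(\tau f) < Q$. Therefore $v_{k_i}(g_i) < Q$.

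On the other hand, for $j < i$ the form $g_j$ already appears in weight $k_i - w$. Applying (c) repeatedly gives $v_{k_i}(g_j) \geq w/h \geq Q$. The same bound holds for any linear combination of these $g_j$, which therefore cannot equal $g_i$.
\end{proof}

\section{Orders of vanishing at the cusp}\label{cuspsec}

\subsection{Thick sets of integers}
Let $\Sigma$ be a set of positive integers that is closed under taking divisors. Let $\mu$ be the Haar probability measure on $\widehat\ZZ = \prod_\ell \ZZ_\ell$, and put
$$\widehat\Sigma := \{x \in \widehat\ZZ : \text{every positive integer dividing } x \text{ lies in } \Sigma\}.$$
A theorem of Davenport and Erd\H{o}s \cite{DE} says the following. The integers divisible by no element of a given set have a logarithmic density, and it is the infimum of the corresponding densities for the finite subsets of that set. Applied to the complement of $\Sigma$, this shows that $\Sigma$ has logarithmic density $\mu(\widehat\Sigma)$. So $\Sigma$ is thick exactly when $\mu(\widehat\Sigma) > 0$. In particular, positive lower density suffices.

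Write $\RR_z$ for the set of positive integers with no prime factor $\leq z$. It has density $\prod_{\ell \leq z}(1 - 1/\ell)$.

\begin{lemma}\label{thick}\leavevmode
\begin{enumerate}
\item\label{thickprimes} A thick set contains almost all primes.
\item\label{thickrough} If $\Sigma$ is thick, then the logarithmic density of $\Sigma \cap \RR_z$, divided by that of $\RR_z$, tends to $1$ as $z \to \infty$.
\item\label{thickint} A finite intersection of thick sets is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{thickprimes}, note that $0 < \mu(\widehat\Sigma) \leq \prod_{\ell \notin \Sigma} (1 - 1/\ell)$.

For \eqref{thickrough}, let $Y_z(\Sigma)$ be the set of $x \in \widehat\ZZ$ such that every $n \in \RR_z$ dividing $x$ lies in $\Sigma$. Membership in $Y_z(\Sigma)$ depends only on the coordinates $x_\ell$ with $\ell > z$. The set $\widehat{\Sigma \cap \RR_z}$ consists of those $x \in Y_z(\Sigma)$ for which $x_\ell$ is a unit for all $\ell \leq z$. So the ratio in question is $\mu(Y_z(\Sigma))$. The sets $Y_z(\Sigma)$ increase with $z$ and contain $\widehat\Sigma$. Their union is thus a tail event of positive measure. By Kolmogorov's zero-one law it has measure $1$.

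For \eqref{thickint}, suppose that $\Sigma$ and $\Sigma'$ are thick. For large $z$, both $Y_z(\Sigma)$ and $Y_z(\Sigma')$ have measure greater than $\frac{1}{2}$. Their intersection $Y_z(\Sigma \cap \Sigma')$ then has positive measure, so that $\Sigma \cap \Sigma' \cap \RR_z$ has positive logarithmic density.
\end{proof}

\subsection{The orders occurring in a Hecke-stable space}
For a subspace $V \subset K(N)_t$, let
$$\Sigma(V) := \{\ord_q f : f \in V,\ f \neq 0\}.$$
Since $V$ is killed by $U_p$, this is a set of positive integers prime to $p$. When $V$ is Hecke-stable, it plays the role of the set of standard monomials in the theory of Gr\"obner bases.

\begin{lemma}\label{orders}
Let $V \subset K(N)_t$ be an $R(N)_t$-submodule, and let $n \in \Sigma(V)$.
\begin{enumerate}
\item\label{ordersdiv} Every divisor of $n$ lies in $\Sigma(V)$.
\item\label{orderslead} No operator $T = T_n + \sum_{m < n,\ p \nmid m} c_m T_m$ kills $V$.
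\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f = q^n + O(q^{n+1})$ in $V$. Suppose that $n = \ell n'$ with $\ell$ prime. By \eqref{qexp}, we have $T_\ell f = q^{n'} + O(q^{n'+1})$, so that $n' \in \Sigma(V)$. This gives \eqref{ordersdiv} by induction. For \eqref{orderslead}, observe that $a_1(Tf) = a_n(f) + \sum_m c_m a_m(f) = 1$.
\end{proof}

\begin{prop}\label{imagethick}
If $\tau \in R(N)_t$ is nonzero, then $\Sigma\big(\tau K(N)_t\big)$ is thick.
\end{prop}

\begin{proof}
Let $V = \tau K(N)_t$. It is an $R(N)_t$-submodule, so $\Sigma(V)$ is closed under taking divisors.

Let $\iota$ be the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\ZZ)$. By Sturm's theorem \cite{Stu}, a nonzero $f \in M_k(N)$ has $\ord_q f \leq k\iota/12$. Also, a $d$-dimensional space of power series has exactly $d$ distinct orders. So with $k_0$ and $w$ as in Proposition \ref{growth}, the set $\Sigma(V)$ has at least $m + 1$ elements up to $(k_0 + mw)\iota/12$, for every $m$. Its lower density is therefore at least $12/(w\iota)$.
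\end{proof}

\section{Surjectivity and independence}\label{mainsec}

\subsection{Proof of Theorem \ref{thmA}}
By Lemma \ref{noetherian}, the zero divisors of $R(N)_t$ form the union of finitely many associated primes. Each of these is the annihilator of a nonzero element. So there are finitely many nonzero $\tau_{t,i} \in R(N)_t$ such that every zero divisor kills one of them. Define
$$\Sigma := \bigcap_{t,\, i} \Sigma\big(\tau_{t,i} K(N)_t\big).$$
This set is thick by Proposition \ref{imagethick} and Lemma \ref{thick}\eqref{thickint}.

Let $n \in \Sigma$ and $T = T_n + \sum_{m < n,\ p \nmid m} c_m T_m$. By Lemma \ref{orders}\eqref{orderslead}, we have $T \tau_{t,i} \neq 0$ for all $t$ and $i$. Hence $T$ is not a zero divisor in any $R(N)_t$. By Lemma \ref{duality}, it is surjective on every $K(N)_t$. This proves part \eqref{Alin}.

Now let $\ell \in \Sigma$ be a prime not dividing $N$. Fix $t$, and let $\lambda \in \FF$ be the eigenvalue of $T_\ell$ in the system $t$. On $K(N)_t$ the operator $T_\ell - \lambda$ is locally nilpotent, and it is surjective by part \eqref{Alin}. Write $P(X) = (X - \lambda)^j P_1(X)$ with $P_1(\lambda) \neq 0$. Then $P_1(T_\ell)$ is invertible on $K(N)_t$, so $P(T_\ell)$ is surjective there. This proves part \eqref{Apoly}. \qed

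From now on, call a prime \emph{good} if it lies in $\Sigma$ and does not divide $N$. By Lemma \ref{thick}\eqref{thickprimes}, almost all primes are good.

\subsection{Consequences for the components of the Hecke algebra}

\begin{cor}\label{components}
Let $\mathfrak p$ be an associated prime of $A(N)$, for example a minimal prime.
\begin{enumerate}
\item The $T_n$ with $n \in \Sigma$ and $(n, N) = 1$ are linearly independent over $\FF$ in $A(N)/\mathfrak p$.
\item If $\ell$ is good, then $T_\ell$ is transcendental over $\FF$ in $A(N)/\mathfrak p$. In particular, $\frob_\ell$ has infinite order in the Galois representation attached to $\mathfrak p$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $A(N)$ acts faithfully on $K(N)$, an element that acts surjectively is not a zero divisor, and so does not lie in $\mathfrak p$. Now apply the two parts of Theorem \ref{thmA}. For the last statement, $T_\ell$ is the trace of $\frob_\ell$, and the trace of a matrix of finite order is algebraic over $\FF_p$.
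\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Each single linear relation among the $T_\ell$ is a condition on Frobenius elements, and could be studied with Chebotarev's theorem, given enough information about the Galois image. But Corollary \ref{components} excludes infinitely many relations, of unbounded length, with one exceptional set. This uniformity comes from the $q$-expansions.
\item Linear growth alone cannot rule out a particular prime. If $r$ exactly divides $N$, then $T_r^2 = r^{k-2}$ on the $r$-new forms, whose dimension grows linearly with $k$. Sections \ref{growthsec} and \ref{cuspsec} treat such primes in the same way as all others.
\end{enumerate}
\end{remark}

\begin{question}
Is every nonzero polynomial in $T_\ell$ surjective on $K(N)$ for \emph{every} prime $\ell \nmid Np$? Are there at least only finitely many exceptions?
\end{question}

\section{Oldforms and newforms mod $p$}\label{newsec}

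Let $\ell \nmid Np$ be a prime, and let $t$ be an eigensystem of level $N$. We enlarge $\FF$ to contain the eigensystems of level $N\ell$, keeping the same set of good primes. We recall what we need from \cite[Sections 3--6]{DM}.

The operator $W_\ell$ on $M(N\ell)$ satisfies $W_\ell^2 = \ell^k$ in weight $k$, and $W_\ell f = \ell^k f(q^\ell)$ for $f \in M_k(N)$. The trace $\Tr \colon M(N\ell) \to M(N)$ satisfies $\Tr f = (\ell + 1) f$ and $\Tr W_\ell f = \ell\, T_\ell f$ for $f \in M(N)$. Here and below, $T_\ell$ is the operator of level $N$. Both $W_\ell$ and $\Tr$ preserve cuspidality, and commute with $U_p$ and with the Hecke operators away from $N\ell$. The same formulas hold in characteristic zero.

The $\ell$-old forms in $K(N\ell)$ and in $S(N\ell)$ are $K(N) \oplus W_\ell K(N)$ and $S(N) \oplus W_\ell S(N)$, respectively. The $\ell$-new forms are the kernel of
$$\pi := (\Tr,\ \Tr W_\ell) \colon M(N\ell) \to M(N)^2.$$
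For $f, g \in M(N)_t$ we find that
\begin{equation}\label{matrix}
\pi(f + W_\ell g) = L \begin{pmatrix} f \\ g \end{pmatrix}, \qquad \text{where} \quad L := \begin{pmatrix} \ell + 1 & \ell\, T_\ell \\ \ell\, T_\ell & (\ell + 1)\ell^k \end{pmatrix}.
\end{equation}
The determinant $\det L = (\ell + 1)^2 \ell^k - \ell^2 T_\ell^2$ is a nonzero polynomial in $T_\ell$ over $\FF_p$. If it is surjective on a Hecke-stable space $V$, then $L$ is surjective on $V^2$, as one sees by composing $L$ with its adjugate.

\subsection{The two filtrations}\label{filsec}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\ell$ be good. By Theorem \ref{thmA} and \eqref{matrix}, the map $\pi$ sends $K(N\ell)_t^{\ellold}$ onto $K(N)_t^2$. So every form in $K(N\ell)_t$ has the same image under $\pi$ as some $\ell$-old form, and the difference of the two is $\ell$-new. This proves \eqref{Bspan}.

It also shows that $\pi$ identifies $K(N\ell)_t / K(N\ell)_t^{\ellnew}$ with $K(N)_t^2$. Under this identification $(\ker \Tr)_t$ corresponds to the second factor. This proves \eqref{Bstd}.

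Finally, suppose that $\ell \equiv -1 \bmod p$. The bottom piece of Monsky's filtration is $K(N)_t$, and so is the top piece, by \eqref{Bstd}. According to \cite[Proposition 8.4]{DM}, if $T_\ell$ is surjective on $K(N)_t$, then the Hecke algebra on the middle piece $(\ker \Tr)_t / K(N)_t$ is $A(N\ell)_t^{\ellnew}$. That hypothesis holds by Theorem \ref{thmA}. This proves \eqref{Bmon}.
\end{proof}

\subsection{The span inside all cuspforms}
The operator $U_p$ preserves each finite-dimensional space $M_k(N)$. We therefore have a decomposition
$$M(N) = M(N)^{\ordy} \oplus M(N)^{\nil},$$
where $U_p$ is bijective on the first summand and locally nilpotent on the second. The same holds for every $U_p$-stable subspace, and in level $N\ell$.

The ordinary part is finite-dimensional, by an argument of Serre \cite{Se1} that we recall. Let $f \in M_k(N)$ have coefficients in $\FF_p$, and let $\operatorname{fil}(f)$ be the least weight of a Katz form with the same $q$-expansion. We have $(U_p f)^p = f - \theta^{p-1} f$, where $\theta = q \frac{d}{dq}$. By \cite{Ka2}, the operator $\theta$ raises $\operatorname{fil}$ by at most $p + 1$, and $\operatorname{fil}(g^p) = p \operatorname{fil}(g)$. Hence $p \operatorname{fil}(U_p f) \leq \operatorname{fil}(f) + p^2 - 1$. An ordinary $f$ is fixed by a power of $U_p$, so that
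\begin{equation}\label{ordfil}
\operatorname{fil}(f) \leq p + 1 \qquad \text{if } f \text{ is ordinary.}
\end{equation}

\begin{lemma}\label{nil}
If $\ell$ is good, then every nonzero polynomial in $T_\ell$ over $\FF_p$ is surjective on $S(N)_t^{\nil}$.
\end{lemma}

\begin{proof}
The operator $U_p$ is surjective on $M(N)$, since $U_p(f^p) = f$ when $f$ has coefficients in $\FF_p$. It is therefore surjective on each $M(N)_t$. Taking kernels inside $M(N)_t$, we get exact sequences of Hecke modules
$$0 \to K(N)_t \to \ker U_p^{j+1} \xrightarrow{\,U_p\,} \ker U_p^j \to 0.$$
By Theorem \ref{thmA} and induction on $j$, every nonzero polynomial in $T_\ell$ is surjective on $M(N)_t^{\nil}$.

It remains to see that $M(N)_t^{\nil} \subset S(N)$. Let
$$P_k(X) := \prod_{\psi} \big(X - \psi(\ell)^{-1} - \psi(\ell)\ell^{k-1}\big) \in \ZZ[X],$$
where $\psi$ runs over the Dirichlet characters modulo $N$. In characteristic zero, $P_k(T_\ell)$ kills the Eisenstein series of weight $k$, so it maps integral forms to integral cuspforms. The reduction of $P_k$ is monic and depends only on $k$ modulo $p - 1$. Thus there is a nonzero $P \in \FF_p[X]$ with $P(T_\ell) M(N)_t \subset S(N)$. Since $P(T_\ell)$ is surjective on $M(N)_t^{\nil}$, we are done.
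\end{proof}

\begin{thm}\label{span}
If $\ell$ is good, then
$$\dim \frac{S(N\ell)_t}{S(N\ell)_t^{\ellold} + S(N\ell)_t^{\ellnew}} \;\leq\; \dim \big(S(N\ell)_t^{\ellold} \cap S(N\ell)_t^{\ellnew}\big)^{\ordy} \;\leq\; 2 \dim S(N)_t^{\ordy}.$$
\end{thm}

\begin{proof}
By \eqref{matrix}, the map $\pi$ embeds the quotient on the left into the cokernel of $L$ on $S(N)_t^2$. By Lemma \ref{nil}, this is the cokernel of $L$ on $(S(N)_t^{\ordy})^2$. That space is finite-dimensional, so the cokernel and the kernel of $L$ on it have the same dimension. Finally, $(f, g) \mapsto f + W_\ell g$ identifies this kernel with the ordinary forms in $S(N\ell)_t$ that are both $\ell$-old and $\ell$-new.
\end{proof}

\subsection{An example where oldforms and newforms do not span}
The ordinary obstruction can already be seen in the forms of \cite[Example 1]{DM}.

\begin{prop}\label{counter}
Let $N = 5$, $\ell = 3$ and $p = 7$, and let $t$ be the eigensystem of the newform of weight $4$ and level $5$. Then $S(15)_t^{\ellold} + S(15)_t^{\ellnew} \neq S(15)_t$.
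\end{prop}

\begin{proof}
The cuspforms of weight $4$ and level $5$ are the multiples of $f$ below, and $b$ is a newform of weight $4$ and level $15$:
\begin{align*}
f &= q - 4q^2 + 2q^3 + 8q^4 - 5q^5 - 8q^6 + 6q^7 + O(q^9),\\
b &= q + 3q^2 - 3q^3 + q^4 - 5q^5 - 9q^6 + 20q^7 - 21q^8 + O(q^9).
\end{align*}
The Sturm bound in weight $4$ and level $15$ is $8$, so these expansions show that $b \equiv f + 2f(q^3) \bmod 7$. Hence
$$g := \tfrac{1}{7}\big(f + \tfrac{2}{81} W_3 f - b\big)$$
has integral coefficients, and its reduction $\bar g$ lies in $S(15)_t$. In characteristic zero,
$$\pi(f) = (4f, 6f), \qquad \pi(W_3 f) = (6f, 324f), \qquad \pi(b) = 0.$$
Therefore $\pi(g) = (\frac{16}{27} f, 2f)$, and $\pi(\bar g) = (5\bar f, 2\bar f)$.

Suppose that $\bar g$ is the sum of an old form and a new form, of any weights. Then $(5\bar f, 2\bar f) = \pi(f_1 + W_3 f_2)$ for some $f_1, f_2 \in S(5)_t$. Since $a_7(f) = 6$, the form $\bar f$ is ordinary, and we may replace $f_1$ and $f_2$ by their ordinary parts. Their weights are congruent to $4$ modulo $6$, so by \eqref{ordfil} they are Katz cuspforms of weight $4$. These lift to characteristic zero, so $f_1$ and $f_2$ are multiples of $\bar f$.

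It follows that $(5, 2)$ lies in the span of $(4, 6)$ and $(6, 324)$ in $\FF^2$. But the linear form $x - 3y$ vanishes modulo $7$ on the last two vectors, and takes the value $-1$ on the first. This is a contradiction.
\end{proof}

Theorem \ref{span} and Proposition \ref{counter} together prove Theorem \ref{thmC}.

\begin{thebibliography}{DM2}

\bibitem[BK]{BK} J.~Bella\"iche and C.~Khare, \emph{Level 1 Hecke algebras of modular forms modulo $p$}, Compos. Math. \textbf{151} (2015), 397--415.

\bibitem[Car]{Car} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

\bibitem[DE]{DE} H.~Davenport and P.~Erd\H{o}s, \emph{On sequences of positive integers}, Acta Arith. \textbf{2} (1936), 147--151.

\bibitem[Deo]{Deo} S.~V.~Deo, \emph{Structure of Hecke algebras of modular forms modulo $p$}, Algebra Number Theory \textbf{11} (2017), 1--38.

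\bibitem[DM]{DM} S.~V.~Deo and A.~Medvedovsky, \emph{Newforms mod $p$ in squarefree level, with applications to Monsky's Hecke-stable filtration}, with an appendix by A.~Ghitza, arXiv:1808.04588.

\bibitem[DM2]{DM2} S.~V.~Deo and A.~Medvedovsky, \emph{Mod-$2$ Hecke algebras of level $3$ and $5$}, arXiv:2208.00429.

\bibitem[Joc]{Joc} N.~Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. \textbf{270} (1982), 253--267.

\bibitem[Ka1]{Ka1} N.~M.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[Ka2]{Ka2} N.~M.~Katz, \emph{A result on modular forms in characteristic $p$}, in Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 53--61.

\bibitem[Med]{Med} A.~Medvedovsky, \emph{Nilpotence order growth of recursion operators in characteristic $p$}, Algebra Number Theory \textbf{12} (2018), 693--722.

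\bibitem[Mo3]{Mo3} P.~Monsky, \emph{A Hecke algebra attached to mod 2 modular forms of level 3}, arXiv:1508.07523.

\bibitem[Mo5]{Mo5} P.~Monsky, \emph{A Hecke algebra attached to mod 2 modular forms of level 5}, arXiv:1610.07058.

\bibitem[NS]{NS} J.-L.~Nicolas and J.-P.~Serre, \emph{Formes modulaires modulo 2: structure de l'alg\`ebre de Hecke}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 449--454.

\bibitem[Se1]{Se1} J.-P.~Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 191--268.

\bibitem[Se2]{Se2} J.-P.~Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. \textbf{95} (1996), 281--299.

\bibitem[Sin]{Sin} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984), 273--282.

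\bibitem[Stu]{Stu} J.~Sturm, \emph{On the congruence of modular forms}, in Number theory (New York, 1984--1985), Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\bibitem[Tru]{Tru} N.~X.~Truong, \emph{On mod $p$ Hecke algebras of abstract $p$-adic automorphic forms}, arXiv:2611.11142.

\bibitem[Zha]{Zha} X.~Zhang, \emph{Modular points and dimensions of Eisenstein deformation spaces}, arXiv:2512.21249.

\end{thebibliography}

\end{document}
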